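\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
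\newcommand{\cH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Fourier--Mukai for fine compactified Jacobians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melo, Rapagnetta and Viviani, extending work of Mukai and Arinkin, proved that the Poincar\'e sheaf induces a derived equivalence between any two fine compactified Jacobians of a reduced curve with planar singularities. We give a short proof of their theorem under the same hypotheses. The known proof rests on Haiman's $n!$ theorem. We replace that input by a computation of leading terms, which shows over any field that the symbolic Rees algebra of the big diagonal in $(\bA^2)^n$ is Cohen--Macaulay. The equivalence then follows from a count of parameters for plane curves and a depth estimate.
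\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a smooth projective curve is isomorphic to its dual abelian variety, and S.~Mukai \cite{Muk} showed that the resulting Poincar\'e line bundle is the kernel of an autoequivalence of its derived category. D.~Arinkin \cite{Ar1,Ar2} proved the analogous statement for the compactified Jacobian of an integral curve with planar singularities. M.~Melo, A.~Rapagnetta and F.~Viviani \cite{MRV3} then treated all reduced curves with planar singularities. Their theorem is an input to recent work on the Dolbeault geometric Langlands conjecture \cite{Tod}.

This paper gives a proof of the theorem of Melo--Rapagnetta--Viviani that is shorter than the original one and depends on much less.

\subsection{Fine compactified Jacobians and the Poincar\'e sheaf}

Let $X$ be a connected reduced projective curve of arithmetic genus $g$ over an algebraically closed field $k$. A \emph{polarization} $\un q$ attaches a rational number $\un q_{C_i}$ to each irreducible component $C_i$, with integral sum $|\un q|$. A rank-$1$ torsion-free sheaf $I$ with $\chi(I)=|\un q|$ is \emph{semistable} if $\chi(I_Z)\geq\sum_{C_i\subseteq Z}\un q_{C_i}$ for all subcurves $\emptyset\ne Z\subsetneq X$, where $I_Z$ is $I_{|Z}$ modulo torsion. It is \emph{stable} if all these inequalities are strict. For \emph{general} $\un q$ the two notions agree, and the stable sheaves form Esteves's \emph{fine compactified Jacobian} $\ov J_X(\un q)$. The line bundles form an open subset $J_X(\un q)$.

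Let $\un q,\un q'$ be general with $|\un q|=|\un q'|=1-g$, and let $\I,\I'$ be universal sheaves. Writing $\D$ for the determinant of cohomology along the curve and omitting pull-backs, the \emph{Poincar\'e line bundle} is
\begin{equation}\label{E:P}
\cP=\D(\I\otimes\I')^{-1}\otimes\D(\I)\otimes\D(\I')
\quad\text{on}\quad
J_X(\un q)\times\ov J_X(\un q')\ \cup\ \ov J_X(\un q)\times J_X(\un q').
\end{equation}
It is independent of the choice of $\I$ and $\I'$, because the three families in \eqref{E:P} have the same Euler characteristic. The \emph{Poincar\'e sheaf} $\Pb$ is the direct image of $\cP$ on $\ov J_X(\un q)\times\ov J_X(\un q')$. We put $\Pb^\vee=\mathcal Hom(\Pb,\cO)$.

\subsection{Main results}

The following is \cite[Thm.~A]{MRV3}.

\begin{thmA}[Melo--Rapagnetta--Viviani]
Suppose that $X$ has planar singularities and that $\operatorname{char}k=0$ or $\operatorname{char}k>g$. For all general polarizations $\un q,\un q'$ with $|\un q|=|\un q'|=1-g$, the functor
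$$\Phi^{\Pb}:D^b_{\rm qcoh}(\ov J_X(\un q))\longrightarrow D^b_{\rm qcoh}(\ov J_X(\un q')),\qquad E\mapsto Rp_{2*}(p_1^*E\otimes^L\Pb),$$
is an equivalence with inverse $\Phi^{\Pb^\vee[g]}$. It induces an equivalence $D^b_{\rm coh}(\ov J_X(\un q))\simeq D^b_{\rm coh}(\ov J_X(\un q'))$.
\end{thmA}

The deepest input of \cite{Ar2} and \cite{MRV3} is M.~Haiman's theorem \cite{Ha2} that the isospectral Hilbert scheme is Cohen--Macaulay, which relies on his polygraph theorem. We prove the following substitute directly. Let $R=k[x_1,\dots,x_n,y_1,\dots,y_n]$, with the diagonal action of the symmetric group $\Sigma_n$. Let $A\subset R$ be the span of the determinants $\det(\phi_l(x_i,y_i))_{l,i}$, where $\phi_1,\dots,\phi_n$ are polynomials in two variables. Put
$$\p_{ij}=(x_i-x_j,\,y_i-y_j),\qquad R_d=\bigcap_{i<j}\p_{ij}^d,\qquad \R=\bigoplus_{d\ge0}R_d\,t^d,\qquad \cS=R^{\Sigma_n}[At]\subseteq\R .$$

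\begin{thmB}
Over any field, $\R$ is a Cohen--Macaulay ring of dimension $2n+1$, finite over $\cS$, and $\R/(y_1,\dots,y_n)$ has dimension $n+1$.
\end{thmB}

The scheme $\Proj\R$ is the normalization of the isospectral Hilbert scheme, so its Cohen--Macaulayness in characteristic zero is due to Haiman. Over $\mathbb C$ there are other proofs, by V.~Ginzburg \cite{Gin} using Hodge modules and by I.~Losev \cite{Los} using representation theory. S.~Griffeth \cite{Gri} recently proved the $n!$ theorem using Cherednik algebras and Hermitian metrics. Our argument uses only basic commutative algebra and Hochster's theorem on toric rings. It does not show that the isospectral Hilbert scheme is normal, and we do not need this.

Apart from standard algebraic geometry and commutative algebra, we quote the construction and first properties of fine compactified Jacobians \cite{Est,MRV1}, the theorems of Fogarty and Hochster, and Mukai's theorem for smooth curves. No result of \cite{Ar1,Ar2,Ha2,MRV2,MRV3} is assumed.

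\subsection{Sketch of the proof and relation to earlier work}

For Theorem B we find a $k[y]$-basis of $R_d$ with explicit leading terms. These terms multiply as in a union of toric varieties, so that $\R/(y)$ degenerates to an iterated extension of Cohen--Macaulay modules over toric rings. The freeness of $R_d$ over $\mathbb C[y]$ is due to Haiman \cite[\S3.8]{Ha2}, and O.~Kivinen \cite{Kiv} obtained it from affine Springer fibers. Our leading terms are modelled on the paving of those fibers \cite{GKM}, and our reduction to $n\le3$ is modelled on Guillemin--Zara \cite{GZ}. Leading terms of products of alternants were studied by I.~Cavey \cite{Cav} (see also \cite{BFN}). The way we multiply by symmetric polynomials goes back to Garsia--Stanton \cite{GS}.

Next we show that $\Pb$ is Cohen--Macaulay and flat over both factors. The formula \eqref{E:Q} for its pull-back to a Hilbert scheme, and the reason why that formula defines a Cohen--Macaulay sheaf, are Arinkin's \cite{Ar2}. Since the direct image from an open subset commutes with smooth pull-back, it suffices to compare the two sheaves locally and up to a line bundle. This removes the curvilinear and flag Hilbert schemes, Brian\c con's theorem, the seesaw arguments and the construction of descent data.

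Finally we compute the convolution of $\Pb$ and $\Pb^\vee$ by deforming the curve and bounding the support. This strategy is also Arinkin's, and \cite{MRV3} adapts it to reducible curves. In place of the equigeneric stratification theorem of \cite{MRV2} we use Severi's classical count of parameters (for integral curves, compare \cite[Prop.~6]{Ar1}). A local cohomology estimate replaces Grothendieck duality. The single translation formula \eqref{E:transl} replaces \cite[\S5]{MRV3}, and the vanishing theorem of \cite{Ar1} is not needed.

\subsection{Outline of the paper}
Section \ref{S:Jac} constructs the deformation. Section \ref{S:Hilb} proves Theorem B and applies it to the Hilbert scheme of the plane. Section \ref{S:Poinc} treats the Poincar\'e sheaf, and Section \ref{S:proof} proves Theorem A.

\subsection*{Notations}
Schemes are locally of finite type over $k$. Points are closed unless they are called generic or associated. A \emph{curve} $Y$ is reduced, projective and of pure dimension one. We write $Y^\nu$ for its normalization, $g^\nu(Y)$ for the sum of the genera of the components of $Y^\nu$, $\gamma(Y)$ for their number, and $\delta(Y)$ for the length of $\cO_{Y^\nu}/\cO_Y$. Thus
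\begin{equation}\label{E:genus}
g^\nu(Y)=p_a(Y)-\delta(Y)+\gamma(Y)-1 .
\end{equation}
The group of line bundles of multidegree zero is $J(Y)$. For a real number $r$ we put $r_+=\max(r,0)$.

From now on $X,\un q,\un q'$ are as in Theorem A. If $g=0$, both compactified Jacobians are reduced points by Fact \ref{F:Jac}, so we assume $g\ge1$. Until the last proof of the paper we also assume that $k$ is uncountable.

\section{Fine compactified Jacobians and their deformations}\label{S:Jac}

Here we recall what we need about fine compactified Jacobians, and we place $X$ in a family in which very singular curves are rare.

\subsection{Fine compactified Jacobians}

\begin{fact}\label{F:Jac}
Let $Y$ be a connected curve of arithmetic genus $g$ with planar singularities, and let $\ov{\mathbb J}_Y$ be the scheme of simple rank-$1$ torsion-free sheaves on $Y$.
\begin{enumerate}[(i)]
\item $\ov{\mathbb J}_Y$ is a reduced local complete intersection of pure dimension $g$, in which the line bundles are dense.
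\item Each fine compactified Jacobian of $Y$ is a connected projective open subscheme of $\ov{\mathbb J}_Y$ with trivial dualizing sheaf.
\item Each $I\in\ov{\mathbb J}_Y$ has the form $I_D\otimes L$, with $L$ a line bundle and $D\in\operatorname{Hilb}^g(Y)$, in such a way that the Abel map $D'\mapsto I_{D'}\otimes L$ is smooth at $D$.
\end{enumerate}
\end{fact}
\begin{proof}
These are \cite[Thm.~2.3, Thm.~A, Prop.~2.5]{MRV1}.
\end{proof}

\subsection{A deformation of the curve}

\begin{lemma}\label{L:proj}
Embed $X$ in a projective space and let $S\subset X$ be finite. A general linear projection $\varphi:X\to\bP^2$ is finite and unramified, and it is a closed embedding over a neighborhood of $\varphi(S)$.
\end{lemma}
\begin{proof}
The embedded tangent spaces of $X$, together with the lines joining a point of $S$ to another point of $X$, sweep out a set of dimension at most $2$. A general center of projection misses this set. Then $\varphi$ is unramified and its fiber through each $s\in S$ is the reduced point $s$.
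\end{proof}

\begin{prop}\label{P:family}
There are a smooth connected variety $B$, a point $o\in B$, and a flat projective family $\X\to B$ of connected curves with planar singularities such that $\X_o=X$ and
\begin{equation}\label{E:delta}
\dim\ov{\{b\in B:\delta(\X_b)=\delta\}}\le\dim B-\delta\qquad\text{for all }\delta .
\end{equation}
In particular, the generic fiber is smooth.
\end{prop}
\begin{proof}
Consider pairs $(Y,\varphi)$, where $Y$ is a connected curve of arithmetic genus $g$, the map $\varphi:Y\to\bP^2$ is unramified and birational onto a curve of degree $e$, and $H^1(Y,\varphi^*\cO(1))=0$. These conditions are open in flat families, and they force $Y$ to have planar singularities. For a suitable $e$, the curve $X$ occurs in such a pair: apply Lemma \ref{L:proj} to a very positive embedding and a set $S$ meeting every component.

The pairs have no automorphisms, so their moduli stack is an algebraic space. Its tangent and obstruction spaces are $H^0$ and $H^1$ of the normal bundle $\omega_Y\otimes\varphi^*\cO(3)$. The latter vanishes, so the space is smooth of dimension $3e+g-1$. Let $B$ be a connected affine \'etale neighborhood of $(X,\varphi)$.

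The map $B\to|\cO_{\bP^2}(e)|$ sending a pair to $\varphi(Y)$ has finite fibers. Indeed, each formal germ of $Y$ is a union of branches of $\varphi(Y)$. The pair is therefore determined by $\varphi(Y)$ and a partition of the branches at each of its singular points.

It remains to count the plane curves $\varphi(Y)$ with $\delta(Y)=\delta$. Let the components of $Y^\nu$ have genera $h_i$ and degrees $e_i$. On each of them the pull-back of $\cO(1)$ has no $H^1$, and by the Euler sequence neither does the pull-back of $T_{\bP^2}$. Birational maps from smooth curves with these properties depend on
$$(3h_i-3)+\bigl(3e_i+2(1-h_i)\bigr)=3e_i+h_i-1$$
parameters. By \eqref{E:genus} these numbers add up to $3e+g-1-\delta$. Only finitely many lists $(h_i,e_i)$ occur, so \eqref{E:delta} follows.
\end{proof}

To \emph{shrink} $B$ will mean to replace it by a connected affine \'etale neighborhood of $o$. This preserves \eqref{E:delta}.

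\subsection{Relative fine compactified Jacobians}

A vector bundle $E$ on $\X$ of rank $r$ and relative degree $r(g-1)$ defines the polarization $C\mapsto-\deg(E_{|C})/r$ on each fiber.

\begin{fact}[Esteves]\label{F:Est}
Inside the algebraic space of simple rank-$1$ torsion-free sheaves on the fibers of $\X\to B$, the semistable and the stable sheaves form open subspaces. The first is of finite type and universally closed over $B$. The second is an open subscheme of a locally projective $B$-scheme.
\end{fact}
\begin{proof}
See \cite[\S0.3, Thms.~A and C]{Est}.
\end{proof}

After shrinking $B$, choose sections $P_i$ of the smooth locus of $\X\to B$ with $P_i(o)\in C_i$. Take $E=\cO^{r-1}\oplus\cO(-\sum r\un q_{C_i}P_i)$, with $r$ sufficiently divisible. The strictly semistable locus has closed image in $B$, and this image misses $o$. After shrinking $B$ again, the stable sheaves form a projective $B$-scheme $\ov M$ with $\ov M_o=\ov J_X(\un q)$. Rigidifying along $P_1$ gives a universal sheaf $\I$. Let $M\subseteq\ov M$ be the locus of line bundles. Define $\ov M'$, $M'$ and $\I'$ in the same way from $\un q'$.

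The fibers $\ov M_b$ have the properties in Fact \ref{F:Jac}(i), and $J(\X_b)$ acts on them by tensor product. If $\X_b$ is irreducible, stability is automatic. In that case $\ov M_b=\ov M'_b$ is the compactified Jacobian of $\X_b$, which is integral because $M_b=J(\X_b)$ is dense in it.

\section{Hilbert schemes of points in the plane}\label{S:Hilb}

In this section we prove Theorem B and translate it into geometry.

\subsection{A basis of $R_d$}

Fix distinct rational numbers $\epsilon_1,\dots,\epsilon_n\in(0,1)$. For $a\in\N^n$ put $\wt a_i=a_i+\epsilon_i$. Let $w=w_a$ be the permutation for which the sequence
$$u(a)=(\wt a_{w(1)},\dots,\wt a_{w(n)})$$
is decreasing. This sequence determines $a$. We write $b\prec a$ if $u(b)<u(a)$ lexicographically. Equivalently, the largest number lying in exactly one of the sets $\{\wt a_i\}$ and $\{\wt b_i\}$ lies in the first. This is a total order in which each element has finitely many predecessors.

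We regard $F\in R$ as a polynomial in $x$ with coefficients in $k[y]$, and write $\lt(F)=c(y)x^a$ for its leading term. By the second description of $\prec$, leading terms are multiplicative for factors involving disjoint sets of $x$-variables.

For $v=(v_1,\dots,v_n,d)\in\mathbb Q^{n+1}$ and $l<m$, put $h_{lm}(v)=d-v_l+v_m$. Let $\sC$ be the cone $\{v_1\ge\dots\ge v_n\ge0,\ d\ge0\}$. For $w\in\Sigma_n$ and $v\in\sC$ with $d\in\N$, define
$$\kappa_w(v)=\sgn(w)^d\prod_{l<m}(y_{w(m)}-y_{w(l)})^{\lceil h_{lm}(v)\rceil_+},$$
and set
$$\kappa_{a,d}=\kappa_{w_a}(u(a),d)=\pm\prod_{i<j}(y_i-y_j)^{(d-\lfloor|\wt a_i-\wt a_j|\rfloor)_+}.$$

\begin{lemma}\label{L:mult}
For each $\beta=(\lambda,e)\in\sC\cap\Z^{n+1}$ there is a homogeneous $s_\beta\in R$, with $s_\beta t^e\in\cS$, such that
$$\lt(F)=c\,x^a\quad\Longrightarrow\quad\lt(s_\beta F)=\kappa_{w_a}(\beta)\,c\,x^{a'},$$
where $u(a')=u(a)+\lambda$ and $w_{a'}=w_a$.
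\end{lemma}
\begin{proof}
For $e=0$ take the monomial symmetric polynomial $m_\lambda(x)$. For $e=1$ take $\det(x_i^{\lambda_l}y_i^{r_l})_{l,i}$, where $r_l=\#\{m<l:\lambda_m=\lambda_l\}$. In both cases every $x$-exponent $\mu$ of $s_\beta$ is a rearrangement of $\lambda$. The coefficient of $\prod_l x_{w(l)}^{\lambda_l}$ is $\kappa_w(\beta)$; for $e=1$ this is Vandermonde's formula.

For any $b\in\N^n$, each initial partial sum of $u(b+\mu)$ is at most the corresponding sum of $u(b)+\lambda$. For $b\preceq a$ we therefore have $u(b+\mu)\le u(b)+\lambda\le u(a)+\lambda$ lexicographically. Equality throughout means $b=a$ and $\mu=a'-a$. This settles $e\le1$.

For $e\ge2$ put $\lambda^{(r)}_l=\lfloor(\lambda_l+r)/e\rfloor$ and $s_\beta=\prod_{r=0}^{e-1}s_{(\lambda^{(r)},1)}$. We have $\sum_r\lambda^{(r)}=\lambda$, and $\lambda^{(r)}_l=\lambda^{(r)}_m$ for exactly $(e-\lambda_l+\lambda_m)_+$ values of $r$ when $l<m$. Now apply the case $e=1$ repeatedly.
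\end{proof}

\begin{prop}\label{P:basis}
The $k[y]$-module $R_d$ has a homogeneous basis $(F_{a,d})_{a\in\N^n}$ with $\lt(F_{a,d})=\kappa_{a,d}\,x^a$.
\end{prop}
\begin{proof}
Let $E_{\preceq a}$ (resp.\ $E_{\prec a}$) consist of the elements of $R_d$ all of whose $x$-exponents are $\preceq a$ (resp.\ $\prec a$). Taking the coefficient of $x^a$ gives an exact sequence
\begin{equation}\label{E:seq}
0\to E_{\prec a}\to E_{\preceq a}\to\mathfrak a\to0,
\end{equation}
where $\mathfrak a\subseteq k[y]$ is an ideal. It suffices to prove that $\mathfrak a=(\kappa_{a,d})$.

\smallskip
\un{CLAIM 1:} $\mathfrak a\subseteq(\kappa_{a,d})$.

Let $F\in E_{\preceq a}$, suppose $\wt a_i>\wt a_j$, and put $r=\lfloor\wt a_i-\wt a_j\rfloor$. Let $c_s(y)$ be the coefficient of $x^a(x_j/x_i)^s$ in $F$. By the definition of $\prec$, it vanishes unless $0\le s\le r$. The sum of these terms of $F$ lies in $\p_{ij}^d$, because this ideal is homogeneous in the pair $(x_i,x_j)$ and in each of the other $x$-variables.

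Set $x_j=z$ and all other $x$-variables equal to $1$. Since $z$ is a unit modulo $(z-1,y_i-y_j)^d$, we get
$$\textstyle\sum_{s=0}^rc_s(y)z^s\in(z-1,\,y_i-y_j)^d .$$
Expanding in powers of $z-1$ shows that this polynomial is divisible by $(y_i-y_j)^{(d-r)_+}$. Hence so is $c_0$.

\smallskip
\un{CLAIM 2:} If $n\le3$ then $\kappa_{a,d}\in\mathfrak a$.

Renumber so that $\wt a_1>\dots>\wt a_n$. Write $a=b+\lambda$, where $\lambda_n=a_n$ and $\lambda_l-\lambda_{l+1}=\lfloor\wt a_l-\wt a_{l+1}\rfloor$. Then $b\in\N^n$ and $0<\wt b_l-\wt b_{l+1}<1$. By Lemma \ref{L:mult}, the element $x^bs_{(\lambda,d)}\in R_d$ has leading term $\pm\kappa_{a,d}x^a$, except when
$$n=3,\qquad \wt b_1-\wt b_3>1,\qquad d>\lambda_1-\lambda_3 .$$
In that case $b_1\ge1$, and $x^b(1-x_3/x_1)(y_1-y_2)(y_2-y_3)$ is an element of $R_1$ with leading exponent $b$. Its product with $s_{(\lambda,d-1)}$ has leading term $\pm\kappa_{a,d}x^a$.

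\smallskip
For general $n$ we use induction along $\prec$, so that $E_{\prec a}$ is free. Suppose that $(\kappa_{a,d})/\mathfrak a\neq0$, and localize at a minimal prime $\q\subset k[y]$ of its support.

Assume first that $\q$ has height at least $3$. Then $H^1_\q(\mathfrak a)\cong H^0_\q((\kappa_{a,d})/\mathfrak a)\ne0$ and $H^2_\q(E_{\prec a})=0$. The module $E_{\preceq a}$ is the kernel of a map from a free $k[y]$-module to $\bigoplus_{i<j}R/\p_{ij}^d$. The target is a direct sum of modules of the form $k[y]/(y_i-y_j)^m$, so its $H^0_\q$ vanishes. Hence $H^1_\q(E_{\preceq a})=0$, which contradicts \eqref{E:seq}.

So $\q$ has height at most $2$. Write $i\sim j$ if $y_i-y_j\in\q$. Each equivalence class has at most three elements. Apply Claim 2 to the variables of each class, with the corresponding $a_i$ and $\epsilon_i$. Multiply the resulting polynomials together, and then by $\prod_{i<j,\,i\not\sim j}(y_i-y_j)^d$. The product lies in $R_d$, and its leading term is $\kappa_{a,d}x^a$ times an element of $k[y]\setminus\q$. Thus $\mathfrak a_\q=(\kappa_{a,d})_\q$, again a contradiction.
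\end{proof}

\subsection{A toric degeneration}

\begin{fact}[Hochster \cite{Ho}]\label{F:Ho}
If $\sC'\subset\mathbb Q^m$ is a pointed polyhedral cone with non-empty interior and $\Lambda\subset\mathbb Q^m$ is a lattice of rank $m$, then the semigroup ring $k[\sC'\cap\Lambda]$ is Cohen--Macaulay of dimension $m$.
\end{fact}

For $v\in\mathbb Q^m$, the module $k[\sC'\cap(v+\Z^m)]$ over $k[\sC'\cap\Z^m]$ is a direct summand of $k[\sC'\cap\frac1N\Z^m]$ for a suitable $N$. It is therefore finite and Cohen--Macaulay of dimension $m$.

\begin{proof}[Proof of Theorem B]
Put $\ov\R=\R/(y_1,\dots,y_n)$. By Proposition \ref{P:basis}, the classes $f_v$ of the elements $F_{a,d}t^d$ form a $k$-basis of $\ov\R$. Here $v=(u(a),d)$ runs over the disjoint union of the sets $\sC\cap\Lambda_w$, where
$$\Lambda_w=(\epsilon_{w(1)},\dots,\epsilon_{w(n)},0)+\Z^{n+1}.$$
Let $v\in\sC\cap\Lambda_w$ and $\beta=(\lambda,e)\in\sC\cap\Z^{n+1}$. The product $\kappa_w(\beta)\kappa_w(v)$ equals $\kappa_w(v+\beta)$ if
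\begin{equation}\label{E:sign}
\lceil h_{lm}(v)\rceil\cdot h_{lm}(\beta)\ge0\qquad\text{for all }l<m .
\end{equation}
Otherwise it lies in $(y_1,\dots,y_n)\,\kappa_w(v+\beta)$. Filter $\ov\R$ by the lexicographic order on the indices $v$, which is a well-order, and let $[v]$ be the class of $f_v$ in $\operatorname{gr}\ov\R$. By Lemma \ref{L:mult}, multiplication by $s_\beta t^e$ induces the operator
$$z_\beta[v]=\begin{cases}[v+\beta]&\text{if \eqref{E:sign} holds,}\\0&\text{otherwise.}\end{cases}$$

For a set $G$ of pairs $l<m$, let $\sC_G\subseteq\sC$ be the cone where $h_{lm}\ge0$ for $(l,m)\in G$ and $h_{lm}\le0$ for $(l,m)\notin G$. No $h_{lm}$ takes an integer value on $\Lambda_w$, so each index $v$ lies in exactly one such cone $\sC_{G(v)}$. This cone has non-empty interior, since $v$ satisfies all its inequalities strictly, except perhaps $d\ge0$. There are two cases.
\begin{enumerate}[(a)]
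\item If $\beta\in\sC_{G(v)}$, then \eqref{E:sign} holds and $G(v+\beta)=G(v)$.
\item If $\beta\notin\sC_{G(v)}$, then $z_\beta[v]=0$ or $G(v+\beta)\supsetneq G(v)$.
\end{enumerate}
To see (b), assume \eqref{E:sign}. Then $h_{lm}(\beta)\ge0$ for all $(l,m)\in G(v)$, so $G(v)\subseteq G(v+\beta)$. As $\beta\notin\sC_{G(v)}$, some pair outside $G(v)$ has $h_{lm}(\beta)\ge1$. For this pair \eqref{E:sign} forces $h_{lm}(v)>-1$, whence $h_{lm}(v+\beta)>0$.

Choose a finite set $\Gamma\subset(\sC\cap\Z^{n+1})\setminus\{0\}$ containing generators of every semigroup $\sC_G\cap\Z^{n+1}$. The polynomial ring $\Omega=k[z_\beta:\beta\in\Gamma]$ acts on $\R$ through $z_\beta\mapsto s_\beta t^e$. By (a) and (b), the $[v]$ with $|G(v)|\ge i$ span an $\Omega$-submodule of $\operatorname{gr}\ov\R$. The successive quotients are finite direct sums of the modules $k[\sC_G\cap\Lambda_w]$. On such a module, $\Omega$ acts through the surjection onto $k[\sC_G\cap\Z^{n+1}]$ that kills the $z_\beta$ with $\beta\notin\sC_G$. By Fact \ref{F:Ho}, $\operatorname{gr}\ov\R$ is a finite Cohen--Macaulay $\Omega$-module of dimension $n+1$.

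As for any Gr\"obner degeneration, a minimal multigraded free resolution of $\operatorname{gr}\ov\R$ lifts to a free resolution of $\ov\R$ with the same ranks. So $\ov\R$ is finite over $\Omega$, with depth at least $n+1$ at the origin. The ring $\R$ is positively graded by total degree and free over $k[y]$. Hence it is finite over $\Omega[y]$, with depth at least $2n+1$ at the irrelevant ideal. It has dimension $2n+1$, because its fraction field is $k(x,y,t)$. So $\R$ is Cohen--Macaulay and $\dim\ov\R=n+1$. Finally, $\R$ is finite over $\cS$ because the $y_i$ are integral over $R^{\Sigma_n}$.
\end{proof}

\subsection{The normalized isospectral Hilbert scheme}

Let $H=\operatorname{Hilb}^n(\bA^2)$, with universal subscheme $\mathcal Z\subset H\times\bA^2$. Let $\A$ be the direct image of $\cO_{\mathcal Z}$ on $H$, a vector bundle of rank $n$.

\begin{fact}[Fogarty; see {\cite[Ch.~7]{FGA}}]
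The scheme $H$ is smooth and irreducible of dimension $2n$, and the Hilbert--Chow morphism $H\to\Spec R^{\Sigma_n}$ is projective.
\end{fact}

It follows that $H=\Proj\cS$, as in \cite[Prop.~2.6]{Ha1}. Indeed, $H$ embeds in a Grassmannian of $n$-dimensional quotients of a space of polynomials. The Pl\"ucker coordinates of a reduced subscheme $\{(x_i,y_i)\}$ are the determinants defining $A$. So $H$ and $\Proj\cS$ are integral closed subschemes of one projective space over $\Spec R^{\Sigma_n}$, and they agree generically.

Put $\wt H=\Proj\R$. By Theorem B it is an integral Cohen--Macaulay scheme of dimension $2n$, with a finite surjective $\Sigma_n$-invariant map $\psi:\wt H\to H$. Let $\sigma_i=(x_i,y_i):\wt H\to\bA^2$. Over the locus of reduced subschemes, $\psi$ is the $\Sigma_n$-torsor of orderings and $\sigma_i$ is the $i$-th point. Since $\wt H$ is integral, $(\psi,\sigma_i)$ factors through $\mathcal Z$.

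\begin{cor}\label{C:iso}
\begin{enumerate}[(i)]
\item If $Z\subset\bA^2$ is closed of dimension one, then $\dim\bigcap_i\sigma_i^{-1}(Z)\le n$.
\item If $n!\neq0$ in $k$, then $A$ generates the $\cO_H$-module $(\psi_*\cO_{\wt H})^{\sgn}$ of anti-invariants.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Linear changes of coordinates on $\bA^2$ preserve $\R$. We may thus assume that $Z\subseteq\{f=0\}$, where $f$ has degree $m$ and contains the monomial $y^m$. Grade $\R$ by $\deg x_i=\deg t=1$ and $\deg y_i=2$. The associated graded ring of $\R/(f(x_i,y_i))_i$ is then a quotient of $\R/(y_1^m,\dots,y_n^m)$, which has dimension $n+1$. Passing to $\Proj$ gives the bound.

(ii) The affine open sets $H_s=\{st\ne0\}$, for $s\in A$, cover $H$. An anti-invariant function on $\psi^{-1}(H_s)$ has the form $F/s^d$, where $F\in R_d$ and each transposition multiplies $F$ by $(-1)^{d+1}$. The transposition $(ij)$ acts on $\p_{ij}^d/\p_{ij}^{d+1}$ by $(-1)^d$, so $F\in R_{d+1}$. Thus $F/s^{d+1}$ is regular and invariant. As $H$ is normal, it is a function on $H_s$.
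\end{proof}

\section{The Poincar\'e sheaf}\label{S:Poinc}

We now take $n=g$ and prove that the Poincar\'e sheaf of the family $\X\to B$ is Cohen--Macaulay and flat over both factors.

\subsection{Cohen--Macaulay sheaves}

We abbreviate ``coherent and maximal Cohen--Macaulay'' to MCM. Given a flat morphism $\pi:Z\to T$, a coherent sheaf on $Z$ is \emph{MCM over $T$} if it is $T$-flat and its restrictions to the fibers are MCM.

\begin{fact}\label{F:CM}
\begin{enumerate}[(i)]
\item If $F$ is MCM on $Z$ and $S\subset Z$ is closed of codimension $\ge c$, then $\cH^i_S(F)=0$ for $i<c$. If $c\ge2$, then $F$ is the direct image of $F_{|Z\setminus S}$.
\item If $F$ is MCM over $T$ and $G$ is MCM on $T$, then $F\otimes\pi^*G$ is MCM on $Z$.
\item If $F$ is MCM over $T$ and $\pi$ is projective with Gorenstein fibers, then $F^\vee$ is MCM over $T$ and its formation commutes with base change.
\item On a Cohen--Macaulay scheme, a complex of vector bundles $K_n\to\dots\to K_0$ that is exact outside a closed set of codimension $\ge n$ has no homology in positive degrees.
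\end{enumerate}
\end{fact}
\begin{proof}
Part (i) is the cohomological description of depth, and (ii) follows from \cite[Prop.~1.2.16]{BH}. For (iii) combine \cite[Thm.~3.3.10]{BH} with \cite[Thm.~1.10]{AK}. Part (iv) is the acyclicity lemma \cite[Lemma~20.11]{Eis}.
\end{proof}

\subsection{Abel charts}\label{S:charts}

Let $I\in\ov M_o$ and write $I=I_D\otimes L$ as in Fact \ref{F:Jac}(iii). After shrinking $B$, the line bundle $L$ extends to $\X$. The projection given by Lemma \ref{L:proj} for $S=\supp D$ also extends, since $\X$ is projective over $B$. It identifies a neighborhood of $D$ in $\X$ with a hypersurface $\{f=0\}$ in an open set $\U\subseteq\bA^2\times B$.

Let $\cH\subseteq H\times B$ be an open neighborhood of $(D,o)$ consisting of subschemes of the fibers of $\U$. Let $V\subset\cH$ be the zero scheme of $f$, viewed as a section of $\A$. Then $V$ is open in $\operatorname{Hilb}^g(\X/B)$. It is locally cut out by $g$ equations, and its fibers over $B$ have dimension at most $g$ by Corollary \ref{C:iso}(i). Hence $V$ is flat over $B$ of relative dimension $g$. For $\cH$ small enough, the Abel map
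$$\alpha:V\to\ov M,\qquad D'\mapsto I_{D'}\otimes L,$$
is defined and satisfies $\alpha^*\I\cong I_{\mathcal Z}\otimes L$. By Fact \ref{F:Jac}(iii) and the fiberwise criterion for flatness, we may assume that it is smooth.

Finitely many such charts cover $\ov M_o$. Since $\ov M$ is proper over $B$, they cover $\ov M$ after shrinking $B$. We do the same for $\ov M'$. Thus $\ov M$ and $\ov M'$ are flat over $B$ with Gorenstein fibers. These schemes and their fiber products over $B$ are Cohen--Macaulay. They are integral, because their generic fibers are products of Jacobians. The complement of $M$ in $\ov M$ has codimension at least $2$, since it is nowhere dense in each fiber and misses the generic fiber. The same holds for $M'$.

\subsection{Flatness and Cohen--Macaulayness}

Formula \eqref{E:P} defines a line bundle $\cP$ on $M\times_B\ov M'\cup\ov M\times_BM'$. From now on $\Pb$ denotes its direct image on $\ov M\times_B\ov M'$. By Fact \ref{F:CM}(i), $\Pb$ is also the direct image of $\cP_{|\ov M\times_BM'}$.

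\begin{thm}\label{T:CM}
The sheaf $\Pb$ is MCM over $\ov M$ and over $\ov M'$.
\end{thm}
\begin{proof}
By symmetry we only consider $T=\ov M'$. The assertion may be checked after pull-back along each chart $\alpha:V\to\ov M$. A subscript $T$ will denote base change from $B$ to $T$. Let $\wt\cH_T\subseteq\wt H\times T$ be the preimage of $\cH_T$, with its maps $\psi$ to $\cH_T$ and $\sigma_i$ to $\U_T$. For a coherent sheaf $\E$ on $\U_T$, define
\begin{equation}\label{E:Q}
\Q(\E)=\bigl(\psi_*(\sigma_1^*\E\otimes\dots\otimes\sigma_g^*\E)\bigr)^{\sgn}.
\end{equation}
Since $g!\neq0$ in $k$, the anti-invariants are a direct summand, and the functor $\Q$ preserves surjections. Let $\E^{[g]}$ be the sheaf on $\cH_T$ obtained by pulling $\E$ back to the universal subscheme and pushing forward. Since $(\psi,\sigma_i)$ factors through $\mathcal Z$, there is a natural map
$$\theta_\E:\textstyle\bigwedge^g\E^{[g]}\to\Q(\E),\qquad e_1\wedge\dots\wedge e_g\mapsto\sum_{w\in\Sigma_g}\sgn(w)\bigotimes_i\sigma_i^*e_{w(i)} .$$
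We take $\E=L\otimes\I'$, viewed as a sheaf on $\U_T$ supported on $\{f=0\}$, and write $\Q=\Q(\E)$.

\smallskip
\un{CLAIM 1:} $\Q$ is flat over $T$, and its restrictions to the fibers have depth $\ge g$ at every point.

The sheaf $\E$ is $T$-flat, and its fibers are pure one-dimensional sheaves on a smooth surface. So it locally has a two-term free resolution. Pull such resolutions back by $\sigma_1,\dots,\sigma_g$ and take the tensor product. This gives, locally on $\wt\cH_T$, a free complex $K$ of length $g$ with $H_0(K)=\bigotimes_i\sigma_i^*\E$.

Each fiber of $\wt\cH_T\to T$ is open in the Cohen--Macaulay scheme $\wt H$. By Corollary \ref{C:iso}(i), the restriction of $K$ to it is exact outside a closed set of codimension $\ge g$. By Fact \ref{F:CM}(iv) this restriction is a resolution. Hence $H_0(K)$ is $T$-flat, and its fibers have depth at least $2g-g$. Finite direct images and direct summands inherit both properties.

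\smallskip
\un{CLAIM 2:} $\Q$ is a sheaf on $V_T$, and its restriction to $V\times_BM'$ is the line bundle $\det\E^{[g]}$.

Let $(D',I')\in\cH\times_BM'$. Near the finite set $D'\times\{I'\}$ we have $\E\cong\cO/(f)$. The map $\theta_\cO$ is surjective by Corollary \ref{C:iso}(ii), so $\theta_\E$ is surjective near $(D',I')$. Its source there is $\bigwedge^g(\A/f\A)$, the quotient of $\det\A$ by the ideal generated by the coordinates of $f$. This is a line bundle on $V\times_BM'$.

The scheme $V\times_BM'$ is flat over $B$, and the generic curve is smooth. So this scheme is integral, and its general point corresponds to a reduced subscheme $D'$. At such a point $\psi$ is a $\Sigma_g$-torsor and $\theta_\E$ is an isomorphism. Therefore $\theta_\E$ is an isomorphism on all of $\cH\times_BM'$. In particular the ideal of $V_T$ annihilates $\Q$ over $M'$. Since $\Q$ is flat over the integral scheme $T$, this ideal annihilates $\Q$ everywhere.

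\smallskip
By the two claims, $\Q$ is a sheaf on $V_T$ which is MCM over $T$. By Fact \ref{F:CM}(i) and (ii), it is the direct image of its restriction to $V\times_BM'$. Over this open set, the exact sequence
$$0\to I_{\mathcal Z}\otimes L\otimes\I'\to L\otimes\I'\to(L\otimes\I')_{|\mathcal Z}\to0$$
and formula \eqref{E:P} give
$$(\alpha\times\mathrm{id})^*\cP\cong\det\E^{[g]}\otimes\mathcal N,\qquad \mathcal N=\D(L\otimes\I')^{-1}\otimes\D(I_{\mathcal Z}\otimes L)\otimes\D(\I').$$
The line bundle $\mathcal N$ is defined on all of $V_T$. Direct images commute with flat base change, so $(\alpha\times\mathrm{id})^*\Pb\cong\Q\otimes\mathcal N$.
\end{proof}

\begin{cor}\label{C:CM}
The sheaves $\Pb$ and $\Pb^\vee$ are MCM, and they are MCM over both factors. For $b\in B$, the restriction $\Pb_b$ to $\ov M_b\times\ov M'_b$ is the direct image of $\cP_b$, and $(\Pb^\vee)_b=(\Pb_b)^\vee$. In particular, $\Pb_o$ is the sheaf of Theorem A.
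\end{cor}
\begin{proof}
Apply Fact \ref{F:CM}(i)--(iii), noting that $\cP_b$ is defined outside a closed set of codimension at least $2$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

Put $N=\ov M\times_B\ov M$. Its diagonal $\Delta$ is integral of codimension $g$. Let $p=p_{13}:\ov M\times_B\ov M'\times_B\ov M\to N$, and define
$$\F=p_{12}^*\Pb\otimes p_{32}^*\Pb^\vee,\qquad\Psi=Rp_*\F\in D^b_{\rm coh}(N).$$
The second factor of $\F$ is MCM over $\ov M\times_B\ov M'$ via $p_{12}$. Hence the tensor product agrees with the derived one, and $\F$ is MCM by Fact \ref{F:CM}(ii). Theorem A is a consequence of the next statement.

\begin{thm}\label{T:Psi}
After shrinking $B$, we have $\Psi[g]\cong\cO_\Delta$.
\end{thm}

We first bound the support $W$ of $\Psi$ in each fiber.

\begin{prop}\label{P:supp}
Let $b\in B$ and $Y=\X_b$. Then
$$\dim W_b\le2g-g^\nu(Y)\qquad\text{and}\qquad\dim\bigl(W_b\setminus(M_b\times M_b)\bigr)<2g-g^\nu(Y).$$
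\end{prop}
\begin{proof}
Let $C$ be a connected component of the smooth locus $Y_{\rm sm}$, and fix $c_0\in C$. Let $\tau$ be the automorphism $(I',c)\mapsto(I'(c_0-c),c)$ of $\ov M'_b\times C$. For a family $F$ of rank-$1$ torsion-free sheaves on $Y$ and a varying point $c\in C$, additivity of $\D$ gives $\D(F(c_0-c))\cong\D(F)\otimes F_{|c_0}\otimes F_{|c}^{-1}$, up to a line bundle on $C$ independent of $F$. Applying this to $\I\otimes\I'$ and to $\I'$, we obtain
\begin{equation}\label{E:transl}
(\mathrm{id}\times\tau)^*\cP_b\cong\cP_b\otimes\I_{|c}\otimes\I_{|c_0}^{-1}.
\end{equation}
Taking direct images, the same formula holds for $\Pb_b$ on $\ov M_b\times\ov M'_b\times C$. The dual formula holds for $\Pb^\vee_b$.

Let $(I_1,I_2)\in W_b$. Put $K=\Pb_{I_1}\otimes^L\Pb^\vee_{I_2}$, where a subscript $I$ denotes restriction to $\{I\}\times\ov M'_b$. By base change, $R\Gamma(\ov M'_b,K)$ is the derived fiber of $\Psi$ at $(I_1,I_2)$. So one of its cohomology groups $E$ is non-zero, and it is finite-dimensional. Put $\mathcal L=(I_1)_{|C}\otimes(I_2)_{|C}^{-1}$. By \eqref{E:transl} we have $\tau^*(K\boxtimes\cO_C)\cong K\boxtimes\mathcal L$. Pushing forward to $C$ gives $E\otimes\cO_C\cong E\otimes\mathcal L$, and taking determinants shows that $\mathcal L$ has finite order. Thus $I_1$ and $I_2$ agree in $\operatorname{Pic}(Y_{\rm sm})$ up to torsion.

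For a closed subset $W'\subseteq W_b$, consider
$$\mu:J(Y)\times W'\to\ov M_b\times\ov M_b,\qquad(L,I_1,I_2)\mapsto(L\otimes I_1,I_2).$$
Each fiber of $\mu$ is a closed subset of $J(Y)$ whose elements agree in $\operatorname{Pic}(Y_{\rm sm})$ up to torsion. The kernel of $J(Y^\nu)\to\operatorname{Pic}(Y_{\rm sm})$ is finitely generated, and multiplication by a non-zero integer on $J(Y^\nu)$ has finite fibers. So the image of a fiber of $\mu$ in $J(Y^\nu)$ is countable. It is constructible and $k$ is uncountable, so it is finite.

Since $J(Y)\to J(Y^\nu)$ is surjective, the fibers of $\mu$ have dimension at most $g-g^\nu(Y)$. Therefore
$$\dim W'\le\dim(\operatorname{im}\mu)-g^\nu(Y).$$
The choice $W'=W_b$ gives the first bound. For $W'=W_b\setminus(M_b\times M_b)$, the image of $\mu$ misses the dense open set $M_b\times M_b$, and this gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Psi}]
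Put $\G=R^gp_*\F$. The fibers of $p$ have dimension $g$. So $\Psi$ lies in degrees $\le g$, and the formation of $\G$ commutes with base change.

\smallskip
\un{CLAIM 1:} $\Psi[g]=\G$, and $\G$ has no associated point of codimension greater than $g$.

By Proposition \ref{P:supp} and \eqref{E:genus},
\begin{equation}\label{E:Wb}
\dim W_b\le g+\delta(\X_b)-(\gamma(\X_b)-1).
\end{equation}
Together with \eqref{E:delta}, this shows that $W$ has codimension at least $g$ in $N$.

Let $S\subset N$ be closed of codimension $\ge c$. Since $p$ is flat and $\F$ is MCM, Fact \ref{F:CM}(i) shows that
$$R\un\Gamma_S\Psi=Rp_*R\un\Gamma_{p^{-1}(S)}\F$$
lies in degrees $\ge c$. For $S=W$ the left side is $\Psi$, so $\Psi=\G[-g]$. For $c>g$ we then obtain $\cH^0_S(\G)=0$.

\smallskip
\un{CLAIM 2:} The only possible associated point of $\G$ is the generic point of $\Delta$.

By Claim 1 and \eqref{E:delta}, it is enough to show that the fiber of $\supp\G\setminus\Delta$ over each $b$ has dimension less than $g+\delta(Y)$, where $Y=\X_b$. For reducible $Y$ this follows from \eqref{E:Wb}. For irreducible $Y$ it follows from the second bound of Proposition \ref{P:supp}, once we know that a pair of line bundles $(L_1,L_2)\in\supp\G$ has $L_1\cong L_2$.

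Here we argue as in \cite[\S5]{Ar1}. For such a pair, $H^g(\ov M'_b,\cP_{L_1}\otimes\cP_{L_2}^{-1})\ne0$. By Serre duality and Fact \ref{F:Jac}(ii), the line bundle $\cP_{L_1}^{-1}\otimes\cP_{L_2}$ has a non-zero section. It is algebraically trivial and $\ov M'_b$ is integral and projective, so it is trivial. Now fix $c_0\in Y_{\rm sm}$ and consider the map $Y\to\ov M'_b$, $c\mapsto I_c(c_0)$. The sequence $0\to I_c\to\cO_Y\to\cO_c\to0$ and \eqref{E:P} show that $\cP_L$ pulls back to $L(c_0)\otimes\cO_Y(c_0)^{-1}=L$. Hence $L_1\cong L_2$.

\smallskip
The geometric generic fiber of $\X\to B$ is a smooth curve. On it, $\cP$ is the usual Poincar\'e bundle of the Jacobian, and Mukai's computation \cite[proof of Thm.~2.2]{Muk} identifies $\Psi[g]$ with the structure sheaf of the diagonal. Together with Claim 2, this shows that $\G$ is a torsion-free $\cO_\Delta$-module of rank one. Identify $\Delta$ with $\ov M$, and let $p_1:\ov M\times_B\ov M'\to\ov M$ be the projection. Base change and evaluation give a map
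$$\G=\G_{|\Delta}=R^gp_{1*}(\Pb\otimes\Pb^\vee)\longrightarrow R^gp_{1*}\cO .$$
It is surjective, because the cokernel of $\Pb\otimes\Pb^\vee\to\cO$ is supported on $\ov M\times_B(\ov M'\setminus M')$, whose fibers over $\ov M$ have dimension less than $g$.

The target is the pull-back of the $g$-th direct image of $\cO_{\ov M'}$ on $B$. That sheaf has one-dimensional fibers at $o$ and at the generic point, by Serre duality and Fact \ref{F:Jac}(ii). So it is isomorphic to $\cO_B$ after shrinking $B$. We obtain a surjection $\G\to\cO_\Delta$ from a torsion-free sheaf of rank one, and such a map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Corollary \ref{C:CM}, the kernels $\Pb_o$ and $\Pb_o^\vee$ are coherent and flat over both factors. The sheaves $\Pb$, $\Pb^\vee$ and $\cO_\Delta$ are flat over $B$, so the derived restriction of Theorem \ref{T:Psi} to $o$ reads
$$Rp_{13*}\bigl(p_{12}^*\Pb_o\otimes^Lp_{32}^*\Pb_o^\vee\bigr)[g]\cong\cO_{\Delta_o}.$$
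These statements can be checked after an extension of algebraically closed fields, so they also hold when $k$ is countable.

Flatness, coherence and properness imply that $\Phi^{\Pb_o}$ and $\Phi^{\Pb_o^\vee[g]}$ preserve both $D^b_{\rm qcoh}$ and $D^b_{\rm coh}$. The left side of the last formula is the kernel of $\Phi^{\Pb_o^\vee[g]}\circ\Phi^{\Pb_o}$, so this composition is the identity. Since \eqref{E:P} is symmetric, exchanging $\un q$ and $\un q'$ shows that the opposite composition is the identity as well.
\end{proof}

\end{document}
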